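\documentclass[reqno]{amsart}
\usepackage{fullpage,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Proj}{{\mathbb P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}

\begin{document}

\title{Limit sets for the first Painlev\'e equation\\ by Gronwall's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Duistermaat and Joshi on the first Painlev\'e equation $\dd^2y/\dd x^2=6y^2+x$ in Boutroux coordinates. The theorem says that the infinity set of Okamoto's space repels the solutions, and that their complex limit sets are non-empty, compact, connected, invariant under the autonomous flow, and all contained in one compact set. We replace the term $y'/y$ in Painlev\'e's modified energy by $y'\,\overline{y}/(|y|^2+R^2)$. The resulting function is proper on Okamoto's space and obeys a linear differential inequality at every point of the disc $|x|\leq R^2$, so that it can be estimated along straight segments. The Painlev\'e property is obtained on the way, and the law of repulsion comes out with the exact exponent $6/5$.
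\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the behaviour, for large complex $x$, of an arbitrary solution of the first Painlev\'e equation
\begin{equation}
\frac{\dd^2y}{\dd x^2}=6\,y^2+x.
\label{PI}
\end{equation}
Boutroux \cite{boutroux} observed that in the variables $z=(4/5)\,x^{5/4}$, $u=x^{-1/2}\,y$ the equation is a perturbation, of order $1/z$, of an autonomous equation solved by elliptic functions. Since $1/z$ is not integrable at infinity, it is not clear in advance that the energy of a solution stays bounded. Moreover, the energy is infinite at every pole. The natural setting for the question is Okamoto's space of initial values \cite{okamoto}, in which poles are ordinary points of the flow. It is the complement, in a compact surface, of a curve called the \emph{infinity set}.

Duistermaat and Joshi \cite{dj} answered the question in this setting. Their main result has two parts. First, the infinity set is a repellor: the distance from it of a nearby solution grows like $|z|^{6/5+o(1)}$ \cite[Corollary 4.3]{dj}. Second, the limit set of each solution as $z\to\infty$ is non-empty, compact, connected and invariant under the autonomous flow, and it lies in a compact set which is the same for all solutions \cite[Corollary 4.6]{dj}. The proof computes the vector field in all the charts of nine blow-ups, follows a solution from one component of the infinity set to the next, and integrates along paths which avoid certain small discs. The method has since been applied to the other Painlev\'e equations; see for instance \cite{hj,jr,hjr}.

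Closely related results come from function theory. Let $H$ be the Hamiltonian of (\ref{PI}). The modified energy $2H+y'/y$, which goes back to Painlev\'e \cite{painleve}, is regular at the poles of $y$. It is the basic tool in direct proofs that the solutions are meromorphic \cite{hl,st00,ot,gls}; see \cite{io} for its role as a Lyapunov function on Okamoto's space. It is singular at the zeros of $y$, however, and this is usually dealt with by deforming the path of integration. Shimomura \cite{shimomura} and Steinmetz \cite{st02} proved growth estimates which give $H=O(|x|^{3/2})$ outside small discs around the poles. Starting from these estimates, Steinmetz \cite[\S 3]{st17} showed that the rescalings of a solution form a normal family, and that the cluster set of its rescaled energy is compact and connected.

Here we prove both parts of the theorem of Duistermaat and Joshi without using any of these results, and without assuming that the solutions are meromorphic. The one new step is to give up holomorphy and work with
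\[
2H+\frac{y'\,\overline{y}}{|y|^2+R^2}.
\]
This function is smooth both at the zeros and at the poles of $y$. A single differentiation shows that Gronwall's inequality applies to it along every segment in the disc $|x|\leq R^2$. There are no exceptional discs and no deformed paths, and the vector field is never computed near the infinity set. We have not found this device in the literature. The finer description in \cite{dj} of the motion along the individual components of the infinity set is not needed, and we do not reprove it. Nor do we treat the separate study of truncated solutions in \cite[\S 5]{dj}.

\subsection{Outline of the paper}
In \S\ref{scalingsec} we write Boutroux's substitution as a group action. In \S\ref{polesec} we add the chart which contains the poles, and show that the corrected energy is a proper function. The differential inequality is proved in \S\ref{ineqsec}. In \S\ref{repelsec} we deduce the two parts of the theorem, Corollaries \ref{repelcor} and \ref{limitcor}, and the existence of infinitely many poles. Appendix \ref{app} recalls the definition of the compact surface, which is needed only to state the results in the terms of \cite{dj}.

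\subsection{Notation}
We write $p=\dd y/\dd x$ and
\[
h=2H=p^2-4\,y^3-2\,x\,y.
\]
As in \cite{dj}, $S_9(z)$ is the compact surface at the time $z\in\Proj^1\setminus\{0\}$, and $I(z)=L_0\cup\dots\cup L_8$ is its infinity set. The unions of these over all $z$, including $z=\infty$, are $\cS$ and $\cI$. Boutroux's coordinates are $(u_1,u_2)$, and $q=u_2^2-4\,u_1^3-2\,u_1$ is twice the energy of the autonomous system. Statements in \cite{dj} are numbered as in the arXiv version.

\section{Boutroux scaling as a group action}
\label{scalingsec}
It is convenient to treat (\ref{PI}), its Boutroux form and the autonomous limit together, by means of a fourth variable $\mu$. This is the weighted homogeneous point of view of Chiba \cite{chiba}. Let $X$ be the vector field on $\C^4$ given by
\begin{equation}
y'=p,\qquad p'=6\,y^2+x,\qquad x'=\mu,\qquad \mu'=0.
\label{X}
\end{equation}
Then $Xh=-2\mu y$, and for $\mu=1$ we have (\ref{PI}). Let $\lambda\in\C\setminus\{0\}$ act by
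\begin{equation}
\lambda\cdot(y,\,p,\,x,\,\mu)=(\lambda^2y,\,\lambda^3p,\,\lambda^4x,\,\lambda^5\mu),
\label{action}
\end{equation}
with generator ${\mathcal E}=2y\,\partial_y+3p\,\partial_p+4x\,\partial_x+5\mu\,\partial_\mu$.

If $\Gamma(x)=(y(x),p(x),x,1)$ is a solution of (\ref{PI}), its Boutroux transform is
\begin{equation}
U(z)=\lambda^{-1}\cdot\Gamma(x)=(u_1,\,u_2,\,1,\,\mu),\qquad
x=\lambda^4,\quad z=\tfrac45\,\lambda^5,\quad \mu=\lambda^{-5}=\frac{4}{5z}.
\label{U}
\end{equation}
With a dot for $\dd/\dd z$, it satisfies
\begin{equation}
\dot u_1=u_2-\tfrac12\,\mu\,u_1,\qquad
\dot u_2=6\,u_1^2+1-\tfrac34\,\mu\,u_2,\qquad
\dot\mu=-\tfrac54\,\mu^2 .
\label{boutroux}
\end{equation}
Thus $U$ is an integral curve of $Y=X-\frac14\,\mu\,{\mathcal E}$ in the hypersurface $x=1$. On $\mu=0$, that is, at $z=\infty$, the field $Y$ is the autonomous Hamiltonian system, with first integral $q$.

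As a function of $z$, $U$ is multi-valued. We always regard $z$ as a point of the Riemann surface with coordinate $\lambda\neq0$. A statement about all $z$ in an annulus therefore covers all branches, and $(z/z_0)^{6/5}$ means $(\lambda/\lambda_0)^6$.

\section{The poles and the corrected energy}
\label{polesec}
We attach to the \emph{affine chart} $\C^4$ the \emph{pole chart} $\{(a,t,x,\mu)\in\C^4\mid D\neq0\}$, by
\begin{equation}
y=\frac1{t^2D},\qquad p=\frac1{t^3D},\qquad
D:=4+32\,x\,t^4-64\,\mu\,t^5+a\,t^6 .
\label{chart}
\end{equation}
This identifies $\{t\neq0\}$ with $\{yp\neq0\}$, the inverse being determined by $t=y/p$ and $D=p^2/y^3$. The graph of the identification is closed, so the result is a Hausdorff complex manifold $M$. It is the disjoint union of the affine chart and the \emph{pole locus} $t=0$. The action (\ref{action}) extends to $M$ by $(a,t)\mapsto(\lambda^6a,\lambda^{-1}t)$. For $x=1$, (\ref{chart}) is the chart $(u_{911},u_{912})$ of \cite{dj}, and
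\[
\{x=1\}\subset M\quad\text{is Okamoto's space}\quad\cS\setminus\cI ;
\]
see Appendix \ref{app}.

Consider Painlev\'e's function $G=h+\mu\,p/y$. Substitution of (\ref{chart}) gives
\[
t^6D^3\,G=D-4-2\,x\,t^4D^2+\mu\,t^5D^3
=a\,t^6-2\,x\,t^4\,(D^2-16)+\mu\,t^5\,(D^3-64).
\]
Taking out the factor $D-4$ from the last two terms, we obtain
\begin{equation}
D^3\,G=a+t^2\,(32\,x-64\,\mu\,t+a\,t^2)\,
\bigl(\mu\,t\,(D^2+4D+16)-2\,x\,(D+4)\bigr).
\label{G}
\end{equation}
So $G$ is holomorphic in the pole chart, and $G=a/64$ on the pole locus. This yields the following classical fact.

\begin{lemma}
The fields $X$ and $Y$ extend holomorphically to $M$. On the pole locus, $Xt=-1/2$.
\label{regularlem}
\end{lemma}
\begin{proof}
By (\ref{G}), $(G,t,x,\mu)$ are local coordinates at each point of the pole locus. From (\ref{X}) and $p^2=h+4y^3+2xy$ we find
\[
Xt=1-\frac6D-x\,t^4D,\qquad
XG=-\mu\,\Bigl(\frac xy+\frac h{y^2}\Bigr)
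=-\mu\,t^2D\,\bigl(x+t\,D\,(t\,G-\mu)\bigr).
\]
Both are holomorphic at $t=0$, where $D=4$. The field ${\mathcal E}$ extends because the action does.
\end{proof}

From now on a \emph{solution} $\Gamma$ is an integral curve of $X$ in $\{\mu=1\}\subset M$, parametrized by $x$, and $U=\lambda^{-1}\cdot\Gamma$ is its Boutroux transform. A solution crosses the pole locus transversally, and the crossings are the double poles of $y$.

Define the \emph{corrected energy} in the affine chart by
\begin{equation}
V=h+\psi\,p,\qquad \psi=\frac{\mu\,\overline y}{|y|^2+|\mu|^{4/5}},
\label{V}
\end{equation}
with $\psi=0$ if $\mu=0$. We have $|\psi|\leq|\mu|^{3/5}$ and $|\psi|\leq|\mu/y|$, and in particular $V$ is continuous. The exponent $4/5$ is chosen so that
\begin{equation}
V(\lambda\cdot s)=\lambda^6\,V(s).
\label{homog}
\end{equation}
For every $\nu>0$ we have, in the pole chart,
\begin{equation}
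h+\frac{\mu\,p\,\overline y}{|y|^2+\nu}
=G-\frac{\mu\,\nu\;t\,\overline t^{\,2}\,|D|^2}{1+\nu\,|t^2D|^2}.
\label{smooth}
\end{equation}
Taking $\nu=|\mu|^{4/5}$, we see that $V$ extends continuously to $M$. Together with (\ref{G}) this also gives
\begin{equation}
D^3\,V=a\,\bigl(1+O(t^4)\bigr)+O(t^2)
\qquad\text{if $t\to0$ and $x$, $\mu$, $D$ are bounded.}
\label{Va}
\end{equation}
No bound on $a$ is assumed in (\ref{Va}).

\begin{lemma}
The mapping $(x,\mu,V):M\to\C^3$ is proper.
\label{properlem}
\end{lemma}
\begin{proof}
Take a sequence in $M$ on which $x$, $\mu$ and $V$ are bounded. We must find a convergent subsequence. On the pole locus $a=64\,V$, so we may assume that the sequence lies in the affine chart. There
\begin{equation}
p^2+\psi\,p=4\,y^3+2\,x\,y+V,
\label{cubic}
\end{equation}
with $\psi$ bounded. If $y$ is bounded, then so is $p$, and we are done. Otherwise $y\to\infty$ along a subsequence. Then (\ref{cubic}) gives $D=p^2/y^3\to4$, hence $t^2=1/(yD)\to0$, and $a$ is bounded by (\ref{Va}). A further subsequence converges in the pole chart.
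\end{proof}

\section{A differential inequality}
\label{ineqsec}
Let $\Gamma$ be a solution. For a constant $R\geq1$ put
\[
v_R(x)=h+\frac{p\,\overline y}{|y|^2+R^2},\qquad v(x)=v_1(x)=V(\Gamma(x)).
\]
By (\ref{smooth}) these are smooth functions of $x$, also at the poles of $y$.

\begin{lemma}
At all points of the domain of $\Gamma$ with $|x|\leq R^2$,
\begin{align}
|v-v_R|&\leq\min(|v|,\,|v_R|)^{1/2}+2\,R^{3/2},
\label{compare}\\
|\dd v_R|&\leq4\,R^{-2}\,\bigl(|v_R|+4\,R^3\bigr)\,|\dd x|.
\label{ineq}
\end{align}
\label{ineqlem}
\end{lemma}
\begin{proof}
By continuity we may assume that $x$ is not a pole. Put
\[
N=|y|^2+R^2,\qquad \phi=\overline y/N,\qquad \theta=R^2/N=1-y\,\phi,
\]
so that $v_R=h+p\,\phi$, $|\phi|\leq1/(2R)$, $0<\theta\leq1$ and $|y\,\theta|\leq R/2$. In the identity
\begin{equation}
p^2=v_R-p\,\phi+4\,y^3+2\,x\,y
\label{p2}
\end{equation}
we have $|p\,\phi|\leq\frac12|p|\leq\frac12|p|^2+\frac18$ and $|4y^3+2xy|\leq4N^{3/2}$. Hence $|p|^2\leq2\,|v_R|+9\,N^{3/2}$. The same holds with $v$ in place of $v_R$, because also $|v-h|\leq\frac12|p|$. As $\theta^2N^{3/2}\leq R^3$, it follows that
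\begin{equation}
\theta^2\,|p|^2\leq2\,\min(|v|,\,|v_R|)+9\,R^3 .
\label{pbound}
\end{equation}
This proves (\ref{compare}), since
\[
|v-v_R|=\frac{|p|\,|y|}{|y|^2+1}\cdot\frac{R^2-1}{N}\leq\tfrac12\,\theta\,|p|.
\]

Next, $\partial\phi/\partial y=-\phi^2$ and $\partial\phi/\partial\overline y=\theta^2/R^2$. Therefore
\begin{align*}
\frac{\partial v_R}{\partial\overline x}&=R^{-2}\,\theta^2\,|p|^2=:B,\\
\frac{\partial v_R}{\partial x}&=-2\,y+(6\,y^2+x)\,\phi-p^2\,\phi^2
=(1-2\,\theta)\,(2\,y\,\theta-x\,\phi)-\phi^2\,v_R+p\,\phi^3,
\end{align*}
where the last step uses (\ref{p2}) and $y\,\phi=1-\theta$. The three terms on the right are bounded in modulus by $\frac32R$, by $\frac14R^{-2}|v_R|$, and by $|p|/(2N)\leq\frac12B^{1/2}\leq\frac14(B+1)$, respectively. By (\ref{pbound}), $B\leq2R^{-2}|v_R|+9R$. Adding up,
\[
\Bigl|\frac{\partial v_R}{\partial x}\Bigr|+\Bigl|\frac{\partial v_R}{\partial\overline x}\Bigr|
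\leq\tfrac{11}4\,R^{-2}\,|v_R|+13\,R,
\]
which implies (\ref{ineq}).
\end{proof}

All the dynamical information that we need is contained in the integrated form of this inequality.

\begin{lemma}
There is an absolute constant $C$ with the following property. If a solution is defined along the segment from $x_0$ to $x$, then
\begin{equation}
|v(x)-v(x_0)|\leq C\,\bigl(R\,|x-x_0|+R^{3/2}\bigr),\qquad
R:=\max\bigl(1,\,|x_0|^{1/2},\,|x|^{1/2},\,|v(x_0)|^{1/3}\bigr).
\label{main}
\end{equation}
\label{mainlem}
\end{lemma}
\begin{proof}
The segment lies in the disc of radius $R^2$ about the origin, and has length at most $2R^2$. By (\ref{compare}), $|v_R(x_0)|\leq4R^3$. By (\ref{ineq}) and Gronwall's inequality, $|v_R|+4R^3\leq8\,\ee^8R^3$ on the segment. Inserting this in (\ref{ineq}) gives $|v_R(x)-v_R(x_0)|\leq32\,\ee^8R\,|x-x_0|$. Inserting it in (\ref{compare}) gives $|v-v_R|\leq(3\,\ee^4+2)\,R^{3/2}$ at both end points. So $C=32\,\ee^8$ will do.
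\end{proof}

\begin{corollary}[The Painlev\'e property]
Every local solution extends to a solution $\Gamma:\C\to M$. Hence $y$ is meromorphic on $\C$, and $U(z)\in S_9(z)\setminus I(z)$ is defined for all $z\neq0$. The autonomous flow $\Phi^\tau$ on $S_9(\infty)\setminus I(\infty)$ is defined for all $\tau\in\C$.
\label{ppcor}
\end{corollary}
\begin{proof}
Let $\Gamma$ be defined on an open disc of finite radius. By Lemma \ref{mainlem}, $v$ is bounded there, so the image of $\Gamma$ is relatively compact in $M$ by Lemma \ref{properlem}. Cauchy's existence theorem then gives an $r>0$ such that $\Gamma$ continues to the disc of radius $r$ about each point of the given disc. Thus $\Gamma$ extends to a larger concentric disc, and the maximal radius is infinite. The same argument applies to the autonomous system, along which $V=q$ is constant.
\end{proof}

\section{The solutions near the infinity set, and their limit sets}
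\label{repelsec}
By (\ref{U}) and (\ref{homog}),
\begin{equation}
V(U(z))=\lambda^{-6}\,v(x)=(5z/4)^{-6/5}\,v(x).
\label{VU}
\end{equation}
The two parts of the theorem correspond to two cases of (\ref{main}). If $R^3=|v(x_0)|$ dominates, then $v$ is almost constant, and (\ref{VU}) is the law of repulsion. If $R^2=|x|$ dominates, then $v=O(|x|^{3/2})$, and $V(U(z))$ is bounded.

To state the first part as in \cite{dj}, we must compare $1/V$ with the measure of distance to $\cI$ used there. Let $\cL\subset\cI$ be the union over all $z$ of the sets $L_8\setminus L_7$. It is the set $1/a=0$ in the chart of $\cS$ with coordinates $(a\,t,\,1/a,\,\mu)\in\C^3$; see Appendix \ref{app}. In this chart put $w=D^3/a$, which is the function $w_{92}$ of \cite{dj}.

\begin{definition}
A \emph{distance function} is a continuous complex valued function $d$ on a closed neighbourhood of $\cI$ in $\cS$, vanishing exactly on $\cI$, such that $d/w\to1$ at each point of $\cL$ and $q\,d\to1$ at each point of $\cI\setminus\cL$. The limits are taken from $\cS\setminus\cI$. Outside the neighbourhood we put $|d|=\infty$.
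\end{definition}

The function $d$ of \cite[Lemma 4.2]{dj} is of this kind, on a small enough neighbourhood. It is defined by patching $w$ and $1/q$ at the corner $L_7\cap L_8$, where their ratio tends to $1$. The next lemma shows that $1/V$ is another example. We fix any distance function $d$, and write $d(z)$ for $d(U(z))$.

\begin{lemma}
We have $w\,V\to1$ at each point of $\cL$, and $q/V\to1$ at each point of $\cI\setminus\cL$. Consequently, for every $\epsilon_1>0$, we have $d\,V\to1$ as $\min(|d|,\,|V|^{-1})\to0$, uniformly on the part of $\cS\setminus\cI$ where $|z|\geq\epsilon_1$.
\label{dlem}
\end{lemma}
\begin{proof}
Let a sequence in $\cS\setminus\cI$ converge to $s\in\cI$. Then $V\to\infty$ by Lemma \ref{properlem}. If $s\in\cL$, then $a\to\infty$ and $a\,t$ is bounded. Hence $t\to0$ and $D\to4$, and (\ref{Va}) gives $w\,V\to1$.

Let $s\notin\cL$. Then there is no subsequence along which $a\to\infty$ with $a\,t$ bounded. In particular only finitely many terms lie on the pole locus, where $t=0$ and $a=64\,V$. Suppose that $q/V=1-\psi\,p/V$ does not tend to $1$. Then $V=O(\psi\,p)$ along a subsequence. As $\psi$ is bounded, $p\to\infty$, and (\ref{cubic}) reads $4y^3+2y=p^2+O(p)$. So $y\to\infty$, $D\to4$ and $t\to0$, and (\ref{Va}) gives $a\sim64\,V\to\infty$. But $|\psi\,p|\leq|\mu/t|$, so that $a\,t$ is bounded, a contradiction.

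The part of $\cS$ where $\epsilon_1\leq|z|\leq\infty$ is compact. A sequence in it with $\min(|d|,|V|^{-1})\to0$ can accumulate only at points of $\cI$, and there $d\,V\to1$. This proves the last statement.
\end{proof}

\begin{lemma}
For all $\epsilon_1,\epsilon>0$ there is a $\delta_1>0$ such that the following holds for every solution. If $|z_0|,|z|\geq\epsilon_1$ and
$\sigma:=|d(z_0)|\,\max(1,\,|z/z_0|^{6/5})\leq\delta_1$, then
\begin{equation}
d(z)=d(z_0)\,(z/z_0)^{6/5}\,(1+\varepsilon(z)),\qquad|\varepsilon(z)|\leq\epsilon .
\label{law}
\end{equation}
\label{lawlem}
\end{lemma}
\begin{proof}
All limits below are for $\sigma\to0$, uniformly in the solution and in $|z_0|,|z|\geq\epsilon_1$. Let $x_0$, $x$ correspond to $z_0$, $z$, and let $\ell=\max(|x_0|,|x|)$, which is bounded away from zero. By Lemma \ref{dlem} and (\ref{VU}), $v(x_0)\sim\lambda_0^6/d(z_0)$, and so $\ell^{3/2}/|v(x_0)|\sim\sigma\to0$. Hence in (\ref{main}) we have $R^3=|v(x_0)|\to\infty$ and $\ell/R^2\to0$, and
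\[
|v(x)/v(x_0)-1|\leq C\,(2\,\ell\,R^{-2}+R^{-3/2})\to0 .
\]
Therefore $1/V(U(z))=\lambda^6/v(x)\sim d(z_0)\,(\lambda/\lambda_0)^6$. The right hand side has modulus at most $\sigma$, so Lemma \ref{dlem} applies again and gives $d(z)\sim1/V(U(z))$.
\end{proof}

\begin{corollary}[The infinity set is a repellor]
Given $\epsilon_1>0$ and $0<\epsilon_3<1$, there is a $\delta>0$ with the following property. Let a solution satisfy $|d(z_0)|<\delta$ at a time $z_0$ with $|z_0|\geq\epsilon_1$. Let
\[
\rho=\inf\{\,|z|\;:\;|z|\geq|z_0|,\ |d(z)|\geq\delta\,\}
\]
be the outer radius of the largest annulus $|z_0|\leq|z|<\rho$ on which $|d|<\delta$. Then:
\begin{itemize}
\item[i)] $\rho$ is finite, and $|d(z_0)|\,(\rho/|z_0|)^{6/5}\,(1-\epsilon_3)\leq\delta$.
\item[ii)] For $|z_0|\leq|z|\leq\rho$ we have $d(z)=d(z_0)\,(z/z_0)^{6/5}\,(1+\varepsilon(z))$ with $|\varepsilon(z)|\leq\epsilon_3$.
\item[iii)] For $|z|\geq\rho$ we have $|d(z)|\geq\delta\,(1-\epsilon_3)$.
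\end{itemize}
\label{repelcor}
\end{corollary}
\begin{proof}
Apply Lemma \ref{lawlem} with $\epsilon=\epsilon_3/2$, and put $\delta=\delta_1/2$. Let $g(r)=|d(z_0)|\,(r/|z_0|)^{6/5}$, and define $r_1>|z_0|$ by $g(r_1)=2\delta$. On $|z_0|\leq|z|\leq r_1$ we have (\ref{law}), hence
\[
(1-\epsilon)\,g(|z|)\leq|d(z)|\leq(1+\epsilon)\,g(|z|).
\]
Since $(1-\epsilon)\,g(r_1)>\delta$, it follows that $\rho<r_1$, which proves ii). The definition of $\rho$, together with $g(|z_0|)<\delta$, now gives
\[
(1-\epsilon)\,g(\rho)\leq\delta\leq(1+\epsilon)\,g(\rho),
\]
which proves i). Finally let $|z|\geq\rho$ and $|d(z)|<\delta$. Lemma \ref{lawlem}, with $z$ and $z_0$ interchanged, gives $(1+\epsilon)\,|d(z)|\geq g(|z|)\geq g(\rho)$. So $|d(z)|\geq\delta\,(1+\epsilon)^{-2}\geq\delta\,(1-\epsilon_3)$.
\end{proof}

\begin{remark}
In \cite[Corollary 4.3]{dj} the exponents in i) and ii) are $6/5-\epsilon_2$ and $6/5+\varepsilon_2(z)$, with $|\varepsilon_2(z)|\leq\epsilon_2$ for a prescribed $\epsilon_2>0$. Corollary \ref{repelcor} implies that statement, and shows that one can take $\epsilon_2=0$.
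\end{remark}

\begin{definition}[\cite{dj}]
The \emph{limit set} $\Omega_U$ of a solution $U$ consists of the points of $S_9(\infty)\setminus I(\infty)$ which are limits of sequences $U(z_j)$ with $z_j\to\infty$.
\end{definition}

The next result depends only on \S\ref{scalingsec}--\S\ref{ineqsec} and (\ref{VU}). Once the bound (\ref{bound}) is known, its proof is the standard argument for limit sets, as it is in \cite{dj}.

\begin{corollary}[The limit set]
There is a compact set $K\subset S_9(\infty)\setminus I(\infty)$ such that every solution $U$ has the following properties.
\begin{itemize}
\item[i)] $\Omega_U$ is contained in $K$, and is non-empty, compact and connected.
\item[ii)] Each neighbourhood of $\Omega_U$ in $\cS$ contains $U(z)$ for all sufficiently large $|z|$. Each sequence $z_j\to\infty$ has a subsequence along which $U(z_j)$ converges to a point of $\Omega_U$.
\item[iii)] $\Omega_U$ is invariant under the autonomous flow $\Phi^\tau$, $\tau\in\C$.
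\item[iv)] $\Omega_U$ is invariant under $T:(u_1,u_2)\mapsto(-u_1,\ii\,u_2)$, which sends $q$ to $-q$.
\end{itemize}
\label{limitcor}
\end{corollary}
\begin{proof}
Apply (\ref{main}) with $x_0=0$. If $|x|\geq\max(1,|v(0)|^{2/3})$, then $R=|x|^{1/2}$ and $|v(x)|\leq(2C+1)\,R^3$. By (\ref{VU}),
\begin{equation}
|V(U(z))|\leq2\,C+1\qquad\text{for all sufficiently large }|z|.
\label{bound}
\end{equation}
Let $K\subset M$ be defined by $x=1$, $\mu=0$, $|V|\leq2C+1$. It does not depend on $U$, and it is compact by Lemma \ref{properlem}.

Let $\Omega_r$ be the closure in $M$ of $\{U(z):|z|\geq r\}$. It is connected, and for large $r$ it is compact, by (\ref{bound}) and Lemma \ref{properlem}. These sets decrease as $r\to\infty$, and their intersection is $\Omega_U\subset K$. A decreasing family of non-empty compact connected sets has a non-empty compact connected intersection, and each neighbourhood of the intersection contains a member of the family. This proves i) and ii).

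Let $U(z_j)\to s\in\Omega_U$. The curve $U$ is an integral curve of the holomorphic field $Y$, whose flow on $\mu=0$ is $\Phi^\tau$. By continuous dependence on initial values,
\begin{equation}
U(z_j+\tau)\to\Phi^\tau(s),\qquad\text{locally uniformly in }\tau\in\C .
\label{shift}
\end{equation}
This proves iii). Finally, replacing $\lambda$ by $\ii\lambda$ in (\ref{U}) leaves $x$ unchanged and replaces $U$ by $(-\ii)\cdot U$. On $S_9(\infty)\setminus I(\infty)$ the action of $-\ii$ is $T$, and iv) follows.
\end{proof}

We also recover \cite[Corollary 4.7]{dj}.

\begin{corollary}
The set of poles of any solution of (\ref{PI}) is infinite.
\end{corollary}
\begin{proof}
Suppose that $\Omega_U$ lies in the affine chart. By Corollary \ref{limitcor}, $u_1$ is then bounded for large $|z|$, that is, $y=O(|x|^{1/2})$. The Laurent series of $y$ at infinity then contains no positive powers of $x$. So $y''-6y^2$ is bounded near infinity, contrary to (\ref{PI}). Hence $\Omega_U$ contains a point $s=\lim U(z_j)$ of the pole locus. By Lemma \ref{regularlem}, $t(\Phi^\tau(s))$ has a simple zero at $\tau=0$. By (\ref{shift}) and Hurwitz's theorem, $t(U(z))$ has a zero near $z_j$ for every large $j$. These zeros are poles of $y$, and they tend to infinity.
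\end{proof}

\begin{remark}
The term $p/y$ in Painlev\'e's function serves to cancel the derivative $-2y$ of $h$, which is unbounded near the poles. For this, a correction $p\,\phi(y)$ needs $\phi(y)$ to be close to $1/y$ only for large $y$. By Liouville's theorem no entire function $\phi$ behaves in this way. A holomorphic correction of this form must therefore be singular somewhere, and the path of integration has to avoid the points where $y$ is near the singularity. Our $\phi$ is smooth, and the price is the term $B=\partial v_R/\partial\overline x$ in Lemma \ref{ineqlem}. Away from the poles $|p|^2$ grows only linearly with the energy, as (\ref{pbound}) shows, and so Gronwall's inequality absorbs this term.
\end{remark}

\appendix
\section{The nine blow-ups}
\label{app}
We recall the definition of $S_9(z)$ from \cite[Appendix A]{dj}, and read off the two charts used above. Let $\mu=4/(5z)$. In the chart $(c_0,t)=(1/u_2,\,u_1/u_2)$ of $\Proj^2$, the line at infinity $L_0$ is $c_0=0$. Put
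\[
(\beta_0,\dots,\beta_8)=(0,\,0,\,0,\,4,\,0,\,0,\,0,\,32,\,-64\,\mu).
\]
For $k=0,\dots,8$ in turn, blow up the point $(c_k,t)=(\beta_k,0)$, and call the exceptional curve $L_{k+1}$. This replaces the chart $(c_k,t)$ by the two charts
\[
(c_{k+1},\,t)\quad\text{and}\quad(c_{k+1}\,t,\;1/c_{k+1}),
\qquad\text{where}\quad c_k=\beta_k+t\,c_{k+1}.
\]
In the first chart $L_{k+1}$ is the line $t=0$. In the second, $1/c_{k+1}=0$ is the proper transform of the line $t=0$ of the chart $(c_k,t)$, and it passes through the one point of $L_{k+1}$ which the first chart misses. The surface obtained after the ninth step is $S_9(z)$. We use the same letters for proper transforms, and $I(z)=L_0\cup\dots\cup L_8$. The centres depend holomorphically on $\mu$, so these surfaces form a manifold $\cS$ on which $\mu:\cS\to\C$ is a proper mapping.

With $a=c_9$ we have
\[
1/u_2=c_0=t^3\,(4+32\,t^4-64\,\mu\,t^5+a\,t^6),\qquad u_1=t\,u_2,
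\]
which is (\ref{chart}) for $x=1$. The curves $L_1,\dots,L_8$ do not meet the chart $(a,t)$, and $L_0$ meets it in the set $D=0$. The one point of $L_9$ outside this chart lies on $L_8$. Hence $S_9(z)\setminus I(z)$ is the union of the affine $(u_1,u_2)$-plane and the part $D\neq0$ of the chart $(a,t)$, as stated in \S\ref{polesec}. Finally, the line $t=0$ of the chart $(c_8,t)$ is $L_8\setminus L_7$. So in $S_9(z)$ the set $L_8\setminus L_7$ is the line $1/a=0$ of the chart $(a\,t,1/a)$, as stated in \S\ref{repelsec}. This is the chart $(u_{921},u_{922})$ of \cite{dj}.

\begin{thebibliography}{99}

\bibitem{boutroux} P. Boutroux, Recherches sur les transcendantes de M. Painlev\'e et l'\'etude asymptotique des \'equations diff\'erentielles du second ordre, \emph{Ann. Sci. \'Ecole Norm. Sup.} (3) \textbf{30} (1913), 255--375.

\bibitem{chiba} H. Chiba, The first, second and fourth Painlev\'e equations on weighted projective spaces, arXiv:1311.1877.

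\bibitem{dj} J.J. Duistermaat and N. Joshi, Okamoto's space for the first Painlev\'e equation in Boutroux coordinates, \emph{Arch. Ration. Mech. Anal.} \textbf{202} (2011), 707--785; arXiv:1010.5563.

\bibitem{gls} V.I. Gromak, I. Laine and S. Shimomura, \emph{Painlev\'e Differential Equations in the Complex Plane}, de Gruyter, Berlin, 2002.

\bibitem{hjr} V. Heu, N. Joshi and M. Radnovi\'c, Global asymptotics of the sixth Painlev\'e equation in Okamoto's space, arXiv:2203.16016.

\bibitem{hl} A. Hinkkanen and I. Laine, Solutions of the first and second Painlev\'e equations are meromorphic, \emph{J. Anal. Math.} \textbf{79} (1999), 345--377.

\bibitem{hj} P. Howes and N. Joshi, Global asymptotics of the second Painlev\'e equation in Okamoto's space, arXiv:1212.1746.

\bibitem{io} K. Iwasaki and S. Okada, On an orbifold Hamiltonian structure for the first Painlev\'e equation, arXiv:1504.03825.

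\bibitem{jr} N. Joshi and M. Radnovi\'c, Asymptotic behaviour of the fourth Painlev\'e transcendents in the space of initial values, arXiv:1412.3541.

\bibitem{okamoto} K. Okamoto, Sur les feuilletages associ\'es aux \'equations du second ordre \`a points critiques fixes de P. Painlev\'e, \emph{Japan. J. Math.} \textbf{5} (1979), 1--79.

\bibitem{ot} K. Okamoto and K. Takano, The proof of the Painlev\'e property by Masuo Hukuhara, \emph{Funkcial. Ekvac.} \textbf{44} (2001), 201--217.

\bibitem{painleve} P. Painlev\'e, M\'emoire sur les \'equations diff\'erentielles dont l'int\'egrale g\'en\'erale est uniforme, \emph{Bull. Soc. Math. France} \textbf{28} (1900), 201--261.

\bibitem{shimomura} S. Shimomura, Growth of the first, the second and the fourth Painlev\'e transcendents, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{134} (2003), 259--269.

\bibitem{st00} N. Steinmetz, On Painlev\'e's equations I, II and IV, \emph{J. Anal. Math.} \textbf{82} (2000), 363--377.

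\bibitem{st02} N. Steinmetz, Value distribution of the Painlev\'e transcendents, \emph{Israel J. Math.} \textbf{128} (2002), 29--52.

\bibitem{st17} N. Steinmetz, A unified approach to the Painlev\'e transcendents, \emph{Ann. Acad. Sci. Fenn. Math.} \textbf{42} (2017), 17--49; arXiv:1601.04031.

\end{thebibliography}

\end{document}
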